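\documentclass{amsart}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\aut}{\operatorname{aut}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\pf}{\noindent{\it Proof}.}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{problem}{Problem}

\begin{document}
\title{A convex homogeneous domain which is not symmetric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{Primary 46G20, 32M10; Secondary 32M15, 17C65}


\keywords{bounded homogeneous domain, convex domain, Siegel domain, complete holomorphic vector field, projection principle}

\begin{abstract}
Every nonseparable complex Hilbert space is shown to contain a bounded convex homogeneous domain which is neither symmetric nor biholomorphic to a Siegel domain. Thus neither Gindikin's convexity conjecture nor the realization theorem of Vinberg, Gindikin and Piatetski-Shapiro extends to Hilbert spaces. A bounded convex homogeneous domain is also constructed in a reflexive Banach space which contains no bounded symmetric domain.
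\end{abstract}

\maketitle

\section{Introduction and background}

\subsection{Introduction}
If the open unit ball of a complex Banach space is homogeneous, then it is symmetric, since the symmetry $z\mapsto -z$ can be moved to any point. In the other direction, Kaup's Riemann mapping theorem \cite{Kaup83} realizes every bounded symmetric domain as such a ball, and in particular as a bounded convex domain. This raises the question of whether convexity is enough without a center of symmetry: {\it is every bounded convex homogeneous domain in a Banach space symmetric?} For domains in $\C^n$, the affirmative answer is a conjecture usually attributed to Gindikin. We show that in infinite dimensions the answer is negative, even in Hilbert space.

The same examples settle a second question. By the theorem of Vinberg, Gindikin and Piatetski-Shapiro \cite{VGP63}, every bounded homogeneous domain in $\C^n$ is biholomorphic to a Siegel domain. This fails in Hilbert space, even for convex domains.

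\begin{theorem}\label{thm:1.1}
Every nonseparable complex Hilbert space contains a bounded convex domain $D$ such that:
\begin{description}
\item[(i)] $D$ is homogeneous;
\item[(ii)] $D$ is not symmetric, and is not biholomorphic to any circular domain or to any Siegel domain.
\end{description}
There is a continuum of such domains, no two of which are biholomorphic.
\end{theorem}

A variant of the construction shows that a convex homogeneous domain need not produce a Jordan structure on the surrounding space, even up to an equivalent norm.

\begin{theorem}\label{thm:1.2}
There is a reflexive complex Banach space which contains a bounded convex homogeneous domain but no bounded symmetric domain.
\end{theorem}

Nonseparability is needed in our proof of homogeneity. In separable Hilbert space we obtain a bounded convex domain which satisfies (ii) and has exactly two orbits, both dense. We do not know whether there is a separable homogeneous example, and we make no claim about the conjecture in $\C^n$.

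The earlier results on convex domains known to us point toward symmetry. Frankel \cite{Frankel89} proved that a bounded convex domain in $\C^n$ which covers a compact manifold is symmetric. Kai \cite{Kai07} proved that a homogeneous Siegel domain in $\C^n$ is symmetric if its image under a Cayley transform is convex. In separable Hilbert space, Kim and Krantz \cite{KimKra02} and Kim and Ma \cite{KimMa03} extended the Wong--Rosay theorem, which identifies a domain as the ball when an orbit accumulates at a $C^2$ strongly pseudoconvex boundary point. Bers' model of the universal Teichm\"uller space is a classical bounded homogeneous domain of a quite different kind, but it lies in a nonreflexive space and is not even starlike \cite{Krushkal89}.

Our domains are first built in the unbounded form $\re w>\rho(z)$, where $\rho$ is an integral of Taylor remainders of a nearly quadratic function. Homogeneity comes from changes of density and measure isomorphisms. This device is borrowed from the classical proof that certain nonseparable $L^p$ spaces have transitive isometry groups, while $L^p[0,1]$ is almost transitive (see \cite[Chapter 9]{Rolewicz85}). We then replace the Cayley transform by a map involving fractional powers, whose image remains convex when $\rho$ is perturbed. Finally, we determine all the complete holomorphic vector fields by projecting them onto two dimensional retracts, using the projection principle of Stach\'o \cite{Stacho82} and Kaup \cite{Kaup84}. These retracts are $C^{1,1}$ perturbations of the ball; related finite dimensional examples appear in \cite[Section 12]{Zimmer16}.

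Subsection 1.2 collects the facts about holomorphy which we need. The unbounded domains are constructed in section 2, and their bounded convex realizations in section 3. The vector fields are computed in section 4, and the theorems are proved in section 5.

\subsection{Background}

General references for this subsection are \cite{Upmeier85} and \cite{Chu21}.

A {\bf domain} is a nonempty connected open subset $D$ of a complex Banach space $E$, and $\Aut(D)$ is its group of biholomorphic automorphisms. The domain is {\bf homogeneous} if $\Aut(D)$ is transitive, {\bf symmetric} if each of its points is an isolated fixed point of an involutive automorphism, and {\bf circular} if $e^{i\theta}D=D$ for all real $\theta$. A {\bf Siegel domain} has the form
\[
\{(z,w)\in Z\times(V+iV):\re w-F(z,z)\in\Gamma\}.
\]
Here $Z$ is a complex Banach space, possibly zero, $\Gamma$ is an open convex cone in a nonzero real Banach space $V$, and $F:Z\times Z\to V+iV$ is continuous and hermitian. The usual positivity conditions on $\Gamma$ and $F$ will not be needed.

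A holomorphic map $h:D\to E$ is a {\bf complete holomorphic vector field} if each of its integral curves exists in $D$ for all real times. Its flow $(\varphi_t)$ is then a one parameter subgroup of $\Aut(D)$, and $\varphi_t(z)$ is smooth in $(t,z)$. We write $\aut(D)$ for the set of these fields. A biholomorphic map of $D$ onto $D'$ carries $\aut(D)$ onto $\aut(D')$ and preserves Lie brackets.

\begin{theorem}[Kaup \cite{Kaup83}]\label{thm:kaup}
Every bounded symmetric domain is biholomorphic to the open unit ball of a $JB^*$-triple.
\end{theorem}

A $JB^*$-triple is a complex Banach space with a certain Jordan triple product. We need only one fact about these spaces.

\begin{theorem}[Kaup \cite{Kaup81}, Chu-Iochum \cite{ChuIoc90}]\label{thm:reflexive}
A reflexive $JB^*$-triple is linearly homeomorphic to a Hilbert space.
\end{theorem}

The next two theorems will be applied only in $\C^2$.

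\begin{theorem}[H. Cartan \cite{Cartan35}]\label{thm:cartan}
If $D$ is a bounded domain in $\C^n$, then $\aut(D)$ is a finite dimensional real Lie algebra.
\end{theorem}

\begin{theorem}[Barth \cite{Barth80}]\label{thm:barth}
On a convex domain in $\C^n$ which contains no complex line, the Kobayashi pseudodistance is a distance whose closed balls are compact.
\end{theorem}

The projection principle of \cite{Stacho82} and \cite{Kaup84} is usually stated for unit balls. We include a proof of the version we need.

\begin{lemma}\label{lem:projection}
Let $D\subset E$ be a convex domain, and let $P$ be a bounded linear projection of finite rank on $E$ with $P(D)\subset D$. Suppose that $P(D)$ contains no complex line. If $h\in\aut(D)$, then $k=P\circ h|_{P(D)}$ belongs to $\aut(P(D))$.
\end{lemma}
\pf\
Let $d$ be the Kobayashi distance of $P(D)=D\cap P(E)$, and let $(\varphi_s)$ be the flow of $h$. The maps $\psi_s=P\circ\varphi_s|_{P(D)}$ are holomorphic self-maps of $P(D)$, so they do not increase $d$. Moreover, $\psi_s(x)=x+sk(x)+O(s^2)$ uniformly on compact sets.

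Let $\sigma:[0,b)\to P(D)$ be an integral curve of $k$, with $b<\infty$ and $\sigma(0)=x$. Comparison with a Euclidean ball about $x$ gives a constant $C$ such that $d(x,\psi_s(x))\le Cs$ for small $s>0$. For $t<b$, the iterates $\psi_{t/n}^n(x)$ tend to $\sigma(t)$, by the convergence of Euler's method. Hence
\[
d(x,\sigma(t))\le\limsup_{n\to\infty}n\,d(x,\psi_{t/n}(x))\le Cb.
\]
By Theorem~\ref{thm:barth}, $\sigma$ remains in a compact subset of $P(D)$, and so it extends beyond $b$. The same argument applies to $-h$.\qed
\smallskip

Finally, any two standard Borel spaces carrying atomless, $\sigma$-finite, infinite measures are isomorphic modulo null sets. This follows from \cite[Theorem 17.41]{Kechris95} by cutting both spaces into sets of measure one.

\section{The model domains}

We treat two convex $C^1$ functions $f:\C\to\R$ at the same time. Writing $x_+=\max(x,0)$, they are
\begin{description}
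\item[(H)] $f(\zeta)=|\zeta|^2+\varepsilon(\re\zeta)_+^2$, where $\varepsilon>0$; in this case we put $p=2$;
\item[(L)] $f(\zeta)=|\zeta|^p$, where $3/2\le p<2$.
\end{description}
Case (H) leads to Theorem~\ref{thm:1.1} and case (L) to Theorem~\ref{thm:1.2}. The function $f$ is smooth off a set $\Sigma$, which is $i\R$ in case (H) and $\{0\}$ in case (L). We use $df$ and $d^2f$ for real derivatives. For $b\in\C$, let
\[
f_b(\zeta)=f(b+\zeta)-f(b)-df(b)\zeta.
\]
This Taylor remainder, or Bregman divergence, is a nonnegative convex function of $\zeta$.

\begin{lemma}\label{lem:quadratic}
Let $\delta>0$, and suppose that $\varepsilon$ in case (H), or $2-p$ in case (L), is sufficiently small. Then for all $b,\zeta,\eta\in\C$ with $\zeta\ne0$, and with $\gamma=(|b|+|\zeta|)^{p-2}$,
\begin{description}
\item[(a)] $\left|f_b(\zeta)-\gamma|\zeta|^2\right|\le\delta\gamma|\zeta|^2$;
\item[(b)] $\left|df_b(\zeta)\eta-2\gamma\re(\bar\zeta\eta)\right|\le\delta\gamma|\zeta||\eta|$;
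\item[(c)] $d^2f_b(\zeta)(\eta,\eta)\ge(2-\delta)\gamma|\eta|^2$, provided that $b+\zeta\notin\Sigma$.
\end{description}
\end{lemma}
\pf\
In case (H) we have $\gamma=1$. It suffices to take $2\varepsilon\le\delta$, since $x_+^2$ is convex and its derivative is $2$-Lipschitz.

In case (L), by homogeneity we may assume that $|b|+|\zeta|=1$, so that again $\gamma=1$. The eigenvalues of $d^2f(v)$ are $p|v|^{p-2}$ and $p(p-1)|v|^{p-2}$. Since $|b+\zeta|\le1$, this gives (c) for $p$ near $2$. It also gives
\[
\|d^2f(v)-2I\|\le2(|v|^{p-2}-1)+2-p(p-1)\qquad(0<|v|\le1).
\]
Now
\[
f_b(\zeta)=\int_0^1(1-t)\,d^2f(b+t\zeta)(\zeta,\zeta)\,dt,\qquad
df_b(\zeta)\eta=\int_0^1d^2f(b+t\zeta)(\zeta,\eta)\,dt.
\]
Thus (a) and (b) hold for $p$ near $2$ once we know that
\begin{equation}\label{eq:average}
\int_0^1|b+t\zeta|^{p-2}\,dt\le\frac{6^{2-p}}{p-1}.
\end{equation}
If $|\zeta|\le1/3$, then $|b+t\zeta|\ge1/3$ on $[0,1]$. If $|\zeta|>1/3$, let $t_0$ minimize $|b+t\zeta|$ on $[0,1]$; then $|b+t\zeta|\ge|t-t_0|/3$ there. Either bound implies (\ref{eq:average}).\qed

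\begin{remark}\label{rem:standing}
For the rest of the paper, $\varepsilon$ or $2-p$ is so small that Lemma~\ref{lem:quadratic} holds with a certain absolute constant $\delta\le1/2$. This constant is specified in the proof of Lemma~\ref{lem:convex}.
\end{remark}

Let $\kappa$ be an infinite cardinal, and let $J$ be the disjoint union of three sets $J_{-1},J_0,J_1$ of cardinality $\kappa$. Put $T=J\times[0,1]$ and $T_j=J_j\times[0,1]$. A subset of $T$ is measurable if it meets each of the intervals $\{i\}\times[0,1]$ in a Borel set, and $\mu$ is the sum of the Lebesgue measures on these intervals. Let $a$ be the function on $T$ which equals $j$ on $T_j$. For a measurable function $z:T\to\C$, put
\[
\rho(z)=\int_Tf_{a(t)}(z(t))\,d\mu(t),
\]
and let $X$ be the set of all $z$ with $\rho(z)<\infty$, modulo null functions. Each element of $X$ vanishes almost everywhere outside countably many intervals.

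By Lemma~\ref{lem:quadratic}(a), $f_0(\zeta)$ is comparable to $|\zeta|^p$, and $f_{\pm1}(\zeta)$ is comparable to $\min(|\zeta|^2,|\zeta|^p)$. Splitting $z$ according as $|z|\le1$ or $|z|>1$, we see that $X$ is the Banach space
\begin{equation}\label{eq:space}
X=\begin{cases}
L^2(T)&\text{in case (H)},\\
L^p(T_0)\oplus(L^p+L^2)(T\setminus T_0)&\text{in case (L)},
\end{cases}
\end{equation}
and that, for some constant $C$,
\begin{equation}\label{eq:coercive}
\|z\|\le C(1+\rho(z))^{1/p}.
\end{equation}
The function $\rho$ is convex and bounded on bounded subsets of $X$, hence continuous.

\begin{definition}
The {\it model domain} is
\[
\Omega=\{(z,w)\in X\times\C:\re w>\rho(z)\}.
\]
For $z_0\in X$ and measurable $z$, we also put $\rho_{z_0}(z)=\int_Tf_{a+z_0}(z)\,d\mu$.
\end{definition}

\begin{lemma}\label{lem:shift}
Let $z_0\in X$. Then $\rho_{z_0}(z)<\infty$ if and only if $z\in X$. There is a bounded complex linear functional $\ell$ on $X$ such that
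\[
\rho(z_0+z)=\rho(z_0)+\re\ell(z)+\rho_{z_0}(z)\qquad(z\in X).
\]
\end{lemma}
\pf\
At each point of $T$,
\[
f_a(z_0+z)=f_a(z_0)+df_a(z_0)z+f_{a+z_0}(z).
\]
In particular, $\pm df_a(z_0)z\le f_a(z_0\pm z)$. Hence $z\mapsto\int df_a(z_0)z\,d\mu$ is a bounded real linear functional on $X$, and so has the form $\re\ell$. Integration gives the formula, and shows that $\rho_{z_0}$ is finite on $X$.

Conversely, suppose that $\rho_{z_0}(z)<\infty$. The function $N(s)=s^2(|a|+s)^{p-2}$ is increasing in $s$, and $z\in X$ precisely when $N(|z|)$ is integrable. Where $|z|\le|z_0|$, we have $N(|z|)\le N(|z_0|)$. Elsewhere $|a+z_0|+|z|\le2(|a|+|z|)$, so that $N(|z|)\le4f_{a+z_0}(z)$ by Lemma~\ref{lem:quadratic}(a). Thus $z\in X$.\qed
\smallskip

Up to scaling, every $f_b$ is one of $f_{-1},f_0,f_1$. To be precise, put $j(b)=0$ if $b\in\Sigma$. For $b\notin\Sigma$, put $j(b)=1$ if $\re b\ge0$, and $j(b)=-1$ otherwise. Then
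\begin{equation}\label{eq:scaling}
f_b(c\zeta)=|c|^pf_{j(b)}(\zeta)\qquad(\zeta\in\C),
\end{equation}
where $c$ is chosen as follows. If $b\in\Sigma$, then $c$ may be any positive number. If $b\notin\Sigma$, then $c=|\re b|$ in case (H), and $c=j(b)b$ in case (L). This follows from the homogeneity of $f$ and, in case (H), from the fact that $f_b$ depends only on $\re b$.

Call $z_0\in X$ {\it degenerate} if $a+z_0\in\Sigma$ on a set of positive measure. The origin is degenerate. If $\kappa$ is uncountable, then every element of $X$ is degenerate, since it vanishes on some interval in $T_0$.

\begin{lemma}\label{lem:density}
Let $z_0,z_1\in X$ be both degenerate or both nondegenerate, and let $\lambda>0$. There is a bounded invertible linear operator $U$ on $X$ such that
\begin{equation}\label{eq:U}
\rho_{z_0}(Uz)=\lambda\rho_{z_1}(z).
\end{equation}
In case (H), $\lambda^{-1/2}U$ is unitary and commutes with complex conjugation.
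\end{lemma}
\pf\
Suppose first that $\kappa$ is countable. For $k=0,1$, let $S_k^j$ be the subset of $T$ on which $j(a+z_k)=j$. Choose a measurable function $c_k$ so that (\ref{eq:scaling}) holds at every point with $b=a+z_k$ and $c=c_k$. Put $d\nu_k=|c_k|^p\,d\mu$.

The set where $|z_k|>1/2$ has finite measure. Off that set, $T_{\pm1}$ is contained in $S_k^{\pm1}$, and $|c_k|\ge1/2$ there. Hence $\nu_k(S_k^{\pm1})=\infty$. The sets $S_0^0$ and $S_1^0$ are either both null, in which case we ignore them, or both of positive measure. In the second case we use the freedom in the choice of $c_k$ to arrange that $\nu_k(S_k^0)=\infty$.

There is therefore a measure isomorphism $\theta:(T,\nu_0)\to(T,\lambda\nu_1)$ which carries each $S_0^j$ onto $S_1^j$, modulo null sets. Define
\[
Uz=c_0\cdot\big((z/c_1)\circ\theta\big).
\]
This is a linear bijection of the space of measurable functions modulo null functions. By (\ref{eq:scaling}), for every measurable $z$,
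\[
\rho_{z_0}(Uz)=\sum_j\int_{S_0^j}f_j\big((z/c_1)\circ\theta\big)\,d\nu_0
=\lambda\sum_j\int_{S_1^j}f_j(z/c_1)\,d\nu_1=\lambda\rho_{z_1}(z).
\]
In the same way, $\int|Uz|^p\,d\mu=\lambda\int|z|^p\,d\mu$.

If $\kappa$ is uncountable, partition $J$ into countable blocks. We may arrange that each block meets each $J_j$ in an infinite set, and contains an index in $J_0$ on whose interval both $z_0$ and $z_1$ vanish. The preceding construction applies to each block separately, and the resulting map $U$ satisfies the same two identities on $T$.

In either case, Lemma~\ref{lem:shift} shows that $U$ maps $X$ onto $X$. Since $U$ and $U^{-1}$ preserve convergence almost everywhere, they are bounded by the closed graph theorem. In case (H), we have $p=2$ and the functions $c_k$ are positive, which gives the last assertion.\qed

\begin{proposition}\label{prop:homogeneous}
Let $(z_0,w_0),(z_1,w_1)\in\Omega$, where $z_0$ and $z_1$ are both degenerate or both nondegenerate. Then an affine automorphism of $\Omega$ carries one point to the other. In particular, $\Omega$ is homogeneous if $\kappa$ is uncountable.
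\end{proposition}
\pf\
For $k=0,1$, put $\lambda_k=\re w_k-\rho(z_k)$ and $\Omega_k=\{(z,w):\re w>\rho_{z_k}(z)\}$. With $\ell_k$ as in Lemma~\ref{lem:shift}, the affine map
\[
(z,w)\mapsto\big(z_k+z,\ w+\rho(z_k)+\ell_k(z)+i\im w_k\big)
\]
carries $\Omega_k$ onto $\Omega$ and $(0,\lambda_k)$ to $(z_k,w_k)$. Apply Lemma~\ref{lem:density} with $\lambda=\lambda_0/\lambda_1$. Then $(z,w)\mapsto(Uz,\lambda w)$ carries $\Omega_1$ onto $\Omega_0$ and $(0,\lambda_1)$ to $(0,\lambda_0)$.\qed

\section{Construction of the convex realization}

Let $\Lambda$ be the sector $\{u=re^{i\theta}:r>0,\ |\theta|<\pi/6\}$. With principal values of the powers, the map
\[
(z,w)\mapsto(y,u)=\big((w+1)^{-3/4}z,\ (w+1)^{-1/3}\big)
\]
is biholomorphic from $X\times\{\re w>-1\}$ onto $X\times\Lambda$. It carries $\Omega$ onto
\begin{equation}\label{eq:D}
D=\{(y,u)\in X\times\Lambda:\rho(u^{-9/4}y)+1<\re u^{-3}\}.
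\end{equation}
We shall obtain a convex defining function for $D$ by multiplying this inequality by
\[
m(u)=\frac{r^4}{\cos\theta}.
\]
The essential step takes place in two complex variables.

\begin{lemma}\label{lem:convex}
For each $b\in\C$, the function $\Phi(y,u)=m(u)f_b(u^{-9/4}y)$ is convex on $\C\times\Lambda$.
\end{lemma}
\pf\
Let $(y(t),u(t))$ be an affinely parametrized segment in $\C\times\Lambda$, and use primes for derivatives in $t$. Put
\[
\alpha=9/4,\qquad z=u^{-\alpha}y,\qquad\omega=u'/u=\omega_1+i\omega_2.
\]
Then $r'/r=\omega_1$, $\theta'=\omega_2$ and $\omega'=-\omega^2$. Since $(u^\alpha z)''=0$,
\begin{equation}\label{eq:z''}
z''=-2\alpha\omega z'-\alpha(\alpha-1)\omega^2z.
\end{equation}
The function $m$ is homogeneous, and is smooth and positive on a neighborhood of $\overline\Lambda\setminus\{0\}$. Hence there is an absolute constant $C_0$ with
\begin{equation}\label{eq:m}
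|m'|\le C_0|\omega|m,\qquad|m''|\le C_0|\omega|^2m.
\end{equation}
For any real function $F$ which is smooth near $z$,
\begin{equation}\label{eq:second}
\frac{(mF(z))''}{m}=d^2F(z)(z',z')+dF(z)z''+2\frac{m'}{m}\,dF(z)z'+\frac{m''}{m}F(z).
\end{equation}

Let $Q$ denote the value of (\ref{eq:second}) for $F(\zeta)=|\zeta|^2$. We claim that
\begin{equation}\label{eq:Q}
Q\ge\frac1{600}\left(|z'|^2+|\omega z|^2\right).
\end{equation}
To see this, write $m|z|^2=|y|^2/\chi$, where $\chi=r^{1/2}\cos\theta$. With $\tau=\tan\theta$, differentiation gives
\[
\frac{\chi'}{\chi}=\frac{\omega_1}2-\tau\omega_2,\qquad
-\frac{\chi''}{\chi}=\frac{\omega_1^2}4-\tau\omega_1\omega_2+\frac{\omega_2^2}2.
\]
Since $\tau^2<1/3$, we have $|\chi'/\chi|\le|\omega|$. The quadratic form on the right has trace $3/4$ and determinant at least $1/24$, so $-\chi''/\chi\ge|\omega|^2/18$. Next, because $y''=0$,
\[
\left(\frac{|y|^2}{\chi}\right)''=\frac2\chi\left|y'-\frac{\chi'}\chi y\right|^2-\frac{\chi''}{\chi^2}|y|^2.
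\]
Divide by $m$, and use $m\chi=|u^\alpha|^2$ and $u^{-\alpha}y'=z'+\alpha\omega z$. The result is
\[
Q\ge2|\xi|^2+\frac1{18}|\omega z|^2,\qquad\text{where }\ \xi=z'+\left(\alpha\omega-\frac{\chi'}\chi\right)z.
\]
As $|z'|\le|\xi|+4|\omega z|$, we get $|z'|^2+|\omega z|^2\le2|\xi|^2+33|\omega z|^2\le600Q$. This proves (\ref{eq:Q}).

Now take $F=f_b$ in (\ref{eq:second}), at a point where $z\ne0$ and $b+z\notin\Sigma$, and put $\gamma=(|b|+|z|)^{p-2}$. Comparing the four terms with those of $Q$ by means of Lemma~\ref{lem:quadratic}, we find
\begin{eqnarray*}
\frac{\Phi''}{m\gamma}&\ge&Q-\delta\left(|z'|^2+|z||z''|+2\frac{|m'|}m|z||z'|+\frac{|m''|}m|z|^2\right)\\
&\ge&Q-C_1\delta\left(|z'|^2+|\omega z|^2\right).
\end{eqnarray*}
Here $C_1\ge1$ is an absolute constant, by (\ref{eq:z''}) and (\ref{eq:m}). We take $\delta=1/(600C_1)$ in Remark~\ref{rem:standing}. Then $\Phi''\ge0$ at every such point, by (\ref{eq:Q}).

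The points where $z\ne0$ and $b+z\notin\Sigma$ form a dense open subset of $\C\times\Lambda$. Since $z(t)$ is real analytic, a compact segment which meets this subset has only finitely many points outside it. As $\Phi$ is $C^1$, it is convex on each such segment. By continuity, it is convex on every segment.\qed

\begin{proposition}\label{prop:convex}
The domain $D$ is bounded and convex.
\end{proposition}
\pf\
If $(y,u)\in D$ and $z=u^{-9/4}y$, then $1+\rho(z)<r^{-3}$. Hence $r<1$, and (\ref{eq:coercive}) gives $\|y\|\le Cr^{9/4-3/p}\le C$.

By (\ref{eq:D}), $D$ is the subset of the convex set $X\times\Lambda$ on which
\[
\int_Tm(u)f_{a(t)}\big(u^{-9/4}y(t)\big)\,d\mu(t)+m(u)-m(u)\re u^{-3}<0.
\]
The integral is a convex function of $(y,u)$ by Lemma~\ref{lem:convex}. The function $m(u)=(r^{5/2})^2/\re u$ is convex, because $r^{5/2}$ is convex and $(s,x)\mapsto s^2/x$ is convex and increasing in $s$ for $s,x>0$. Finally,
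\[
m(u)\re u^{-3}=r\,\frac{\cos3\theta}{\cos\theta}=rG(\theta),\qquad G(\theta)=2\cos2\theta-1.
\]
The Hessian of $rG(\theta)$ has eigenvalues $0$ and $(G+G'')/r=-(1+6\cos2\theta)/r$, so this function is concave on $\Lambda$. Thus $D$ is a sublevel set of a convex function.\qed

\section{Complete holomorphic vector fields}

In this section we are in case (H), so that $X=L^2(T)$. Let $X_\R$ be the subspace of real functions. For real $x$ and $b$, put
\[
g(x)=2x^2+\varepsilon x_+^2,\qquad g_b(x)=g(b+x)-g(b)-g'(b)x=f_b(x)+x^2.
\]
For $x,v\in X_\R$, put
\[
q(x)=\int_Tg_a(x)\,d\mu,\qquad q_x(v)=\int_Tg_{a+x}(v)\,d\mu=q(x+v)-q(x)-dq(x)v.
\]
Since $\rho(z)+\re\int z^2\,d\mu=q(\re z)$, the map $(z,w)\mapsto(z,w+\int z^2\,d\mu)$ carries $\Omega$ biholomorphically onto the tube
\[
W=\{(z,w)\in X\times\C:\re w>q(\re z)\}.
\]
We call a vector {\it imaginary} if it lies in $i(X_\R\times\R)$. Every imaginary constant is a complete vector field on $W$, and our aim is to show that there are no others.

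We begin in dimension two, using a grading of the kind introduced in \cite{KMO70}.

\begin{lemma}\label{lem:plane}
Let $\Theta=\{(\zeta,w)\in\C^2:\re w>g(\re\zeta)\}$. Then $\aut(\Theta)$ is the real span of the fields
\[
A=(i,0),\qquad B=(0,i),\qquad R=(\zeta,2w).
\]
\end{lemma}
\pf\
The three fields are clearly complete. The domain $\Theta$ lies in the product of half planes $\{\re(w\pm\zeta)>-1\}$, so it is biholomorphic to a bounded domain. By Theorem~\ref{thm:cartan}, $\mathfrak g=\aut(\Theta)$ is a finite dimensional real Lie algebra.

We have $[A,h]=i\,\partial h/\partial\zeta$ and $[B,h]=i\,\partial h/\partial w$. In particular,
\[
[A,R]=A,\qquad[B,R]=2B,\qquad[A,B]=0.
\]
The operators $\operatorname{ad}A$ and $\operatorname{ad}B$ therefore shift the generalized eigenspaces of $\operatorname{ad}R$ in the complexification of $\mathfrak g$, and so are nilpotent. It follows that every element of $\mathfrak g$ is a polynomial field.

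Give $\zeta$, $w$, $\partial/\partial\zeta$, $\partial/\partial w$ the weights $1,2,-1,-2$. Since $\operatorname{ad}R$ multiplies a monomial field by its weight, $\mathfrak g=\bigoplus_{k\ge-2}\mathfrak g_k$, where $\mathfrak g_k$ consists of the elements of weight $k$. A polynomial field $h=(h_1,h_2)\in\mathfrak g$ is tangent to the $C^1$ boundary of $\Theta$, for otherwise an integral curve would cross it. Thus, with $x=\re\zeta$,
\begin{equation}\label{eq:tangent}
\re h_2=g'(x)\re h_1\qquad\text{whenever }\re w=g(x).
\end{equation}
We now determine the fields $h\in\mathfrak g_k$ for each $k$ in turn.
\smallskip

Case $k=-2$: Here $h=(0,c)$, and (\ref{eq:tangent}) gives $h\in\R B$.
\smallskip

Case $k=-1$: Here $h=(c,d\zeta)$, and $\re(d\zeta)=g'(x)\re c$ for all $\zeta$. Because $\varepsilon>0$, the function $g'$ is not linear. Hence $\re c=0$ and $d=0$, so $h\in\R A$.
\smallskip

Case $k=0$: Here $h=(c\zeta,dw+e\zeta^2)$. Since $[A,h]\in\R A$ and $[B,h]\in\R B$, the numbers $c$ and $d$ are real and $e=0$. As $xg'(x)=2g(x)$, (\ref{eq:tangent}) gives $d=2c$, so $h\in\R R$.
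\smallskip

Case $k=1$: We have $[A,h]=sR$ and $[B,h]=tA$, with $s$ and $t$ real. Then $2sB=[B,[A,h]]=[A,[B,h]]=0$. Hence $h$ does not depend on $\zeta$, and $h=(tw,0)$. By (\ref{eq:tangent}), $t=0$.
\smallskip

Case $k=2$: We have $[A,h]=0$ and $[B,h]=sR$. Then $sA=[A,[B,h]]=0$. Hence $h$ is constant, and being of weight $2$ it is zero.
\smallskip

Case $k\ge3$: By induction $[A,h]=[B,h]=0$, so again $h=0$.\qed

\begin{proposition}\label{prop:fields}
Every complete holomorphic vector field on $W$ is an imaginary constant.
\end{proposition}
\pf\
Let $h=(h_1,h_2)\in\aut(W)$. We first show that $h(0,1)$ is imaginary.

Fix $j\in\{-1,0,1\}$ and a set $M\subset T_j$ with $0<\mu(M)<\infty$. Let $z_M$ denote the mean value of $z$ over $M$, and consider the contractive projection
\[
P(z,w)=(z_M1_M,w).
\]
By Jensen's inequality, $q(x_M1_M)=\mu(M)g_j(x_M)\le q(x)$ for $x\in X_\R$. Hence $P(W)\subset W$, and
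\[
P(W)=\{(\zeta1_M,w):\re w>\mu(M)g_j(\re\zeta)\}.
\]
In the affine coordinates
\[
\tilde\zeta=\zeta+j,\qquad\tilde w=\frac{w}{\mu(M)}+g(j)+g'(j)\zeta,
\]
this domain becomes $\Theta$, which contains no complex line. By Lemmas~\ref{lem:projection} and \ref{lem:plane}, there are real numbers $s,s_1,s_2$ such that on $P(W)$,
\begin{equation}\label{eq:projected}
(h_1)_M=s\tilde\zeta+is_1,\qquad
\frac{h_2}{\mu(M)}+g'(j)(h_1)_M=2s\tilde w+is_2.
\end{equation}
These equations give $2s=\frac{\partial h_2}{\partial w}(0,1)$, so $s$ depends on neither $M$ nor $j$. The first equation now shows that $\re h_1(0,1)$ has mean value $sj$ over every such $M$. Therefore $\re h_1(0,1)=sa$. But $a\notin L^2(T)$, so $s=0$. It follows that $h_1(0,1)$ is imaginary, and by (\ref{eq:projected}) so is $h_2(0,1)$.

Next let $x_0\in X_\R$ be degenerate and let $\lambda>0$. Lemma~\ref{lem:density}, with $z_0=x_0$ and $z_1=0$, gives an invertible operator $U$ on $X_\R$ with $q_{x_0}(Ux)=\lambda q(x)$. Thus
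\[
(x,t)\mapsto\big(x_0+Ux,\ \lambda t+q(x_0)+dq(x_0)Ux\big)
\]
is a real affine automorphism of the base $\{t>q(x)\}$ of $W$. Its complexification, followed by any imaginary translation, is an automorphism $\varphi$ of $W$ whose derivative preserves imaginary vectors. Applying the first part of the proof to the pullback of $h$ by $\varphi$, we find that $h(\varphi(0,1))$ is imaginary.

Hence $h(z,w)$ is imaginary whenever $\re z$ is degenerate. Such points are dense in $W$, since any function can be made degenerate by replacing it with $-a$ on a set of small positive measure. So $h$ takes only imaginary values. Its derivative is then complex linear with imaginary range, and must vanish.\qed
\smallskip

To compare different values of $\varepsilon$, we write $W^\varepsilon$ and $q^\varepsilon$.

\begin{corollary}\label{cor:rigid}
Let $\varphi:W^\varepsilon\to W^{\varepsilon'}$ be biholomorphic. Then
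\begin{description}
\item[(a)] $\varphi$ is affine;
\item[(b)] $\varepsilon=\varepsilon'$;
\item[(c)] if $\varphi(z,w)=(z',w')$, then $z$ is degenerate if and only if $z'$ is.
\end{description}
\end{corollary}
\pf\
By Proposition~\ref{prop:fields}, $\varphi$ carries each imaginary constant field to an imaginary constant field. The derivative of $\varphi$ is therefore constant and preserves $X_\R\times\R$, and the same holds for $\varphi^{-1}$. This proves (a), and shows that $\varphi$ induces a real affine bijection between the bases of the two tubes.

The recession cone of each base is $\{0\}\times[0,\infty)$. Hence this bijection has the form
\[
(x,t)\mapsto(x_0+Lx,\ \lambda t+l(x)),
\]
where $L$ is invertible, $\lambda>0$ and $l$ is affine. Comparing boundaries gives $q^{\varepsilon'}(x_0+Lx)=\lambda q^\varepsilon(x)+l(x)$, and so
\begin{equation}\label{eq:invariant}
q^{\varepsilon'}_{x_0+Lx}(Lv)=\lambda q^\varepsilon_x(v)\qquad(x,v\in X_\R).
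\end{equation}

Now $2\|v\|^2\le q^\varepsilon_x(v)\le(2+\varepsilon)\|v\|^2$. For $v=1_M$, where $M$ is an interval in $T_0$, the lower bound is attained at $x=-1_M$ and the upper bound at $x=0$. Thus
\[
\sup\left\{\frac{q^\varepsilon_x(v)}{q^\varepsilon_{x'}(v)}:x,x',v\in X_\R,\ v\ne0\right\}=1+\frac\varepsilon2,
\]
and (b) follows from (\ref{eq:invariant}).

Finally, by dominated convergence,
\[
\lim_{s\downarrow0}s^{-2}q_x(sv)=2\|v\|^2+\varepsilon\int_{\{a+x>0\}}v^2\,d\mu+\varepsilon\int_{\{a+x=0\}}v_+^2\,d\mu.
\]
This is an even function of $v$ exactly when $x$ is nondegenerate. Since degeneracy of $z$ depends only on $\re z$, (c) also follows from (\ref{eq:invariant}).\qed

\section{Main results}

The following theorem contains Theorem~\ref{thm:1.1}.

\begin{theorem}\label{thm:main}
There is an $\varepsilon_0>0$ such that every infinite dimensional complex Hilbert space $H$ contains bounded convex domains $D_\varepsilon$, $0<\varepsilon\le\varepsilon_0$, with the following properties.
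\begin{description}
\item[(a)] If $H$ is nonseparable, then $D_\varepsilon$ is homogeneous. If $H$ is separable, then $\Aut(D_\varepsilon)$ has exactly two orbits, and both are dense.
\item[(b)] $D_\varepsilon$ is not symmetric, and is not biholomorphic to any circular domain or to any Siegel domain.
\item[(c)] No connected Banach Lie group acts analytically and transitively on $D_\varepsilon$ by biholomorphic maps.
\item[(d)] $D_\varepsilon$ and $D_{\varepsilon'}$ are biholomorphic only if $\varepsilon=\varepsilon'$.
\end{description}
\end{theorem}
\pf\
Let $\varepsilon_0=\delta/2$, with $\delta$ as in Remark~\ref{rem:standing}. Take case (H), with $\kappa$ the Hilbert dimension of $H$, and identify $H$ with $L^2(T)\oplus\C$. Let $D_\varepsilon$ be the domain (\ref{eq:D}). It is bounded and convex by Proposition~\ref{prop:convex}, and it is biholomorphic to $\Omega$ and to $W$.

If $\kappa$ is uncountable, (a) is Proposition~\ref{prop:homogeneous}. If $\kappa$ is countable, that proposition and Corollary~\ref{cor:rigid}(c) show that the orbit of $(z,w)\in W$ is determined exactly by whether $z$ is degenerate. We have already seen that the degenerate functions are dense. So are the nondegenerate ones, since on the set where $a+\re z=0$ we may add to $z$ a strictly positive function of arbitrarily small norm.

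By Proposition~\ref{prop:fields}, the complete holomorphic vector fields on $D_\varepsilon$ commute, and none except zero has a periodic flow. On a circular domain, the field $z\mapsto iz$ is complete and has a periodic flow. On a Siegel domain, the fields $(z,2w)$ and $(0,iv)$, for $0\ne v\in V$, are complete and do not commute. Together with Theorem~\ref{thm:kaup}, this proves (b).

A connected Banach Lie group is generated by its one parameter subgroups. If it acts analytically on $W$ by biholomorphic maps, then by Proposition~\ref{prop:fields} it acts by imaginary translations, which proves (c). Assertion (d) is Corollary~\ref{cor:rigid}(b).\qed
\medskip

\noindent{\it Proof of Theorem~\ref{thm:1.2}}.
Take case (L) with $\kappa$ uncountable, and let $E=X\times\C$. By Propositions~\ref{prop:homogeneous} and \ref{prop:convex}, $E$ contains a bounded convex homogeneous domain. By (\ref{eq:space}), $E$ is reflexive, since $L^p+L^2$ is a quotient of $L^p\oplus L^2$. It contains $\ell^p$, so it is not isomorphic to a Hilbert space.

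Suppose that $E$ contained a bounded symmetric domain. The derivative of the biholomorphic map in Theorem~\ref{thm:kaup} would then be an isomorphism of $E$ onto a $JB^*$-triple. This contradicts Theorem~\ref{thm:reflexive}.\qed

\begin{remark}
The domains $D_\varepsilon$ have realizations arbitrarily close to the open unit ball $\mathbb B$ of $H$. Indeed, $\|z\|^2\le\rho(z)\le(1+\varepsilon)\|z\|^2$, so the ordinary Cayley transform
\[
(z,w)\mapsto\left(\frac{2z}{w+1},\ \frac{w-1}{w+1}\right)
\]
carries $\Omega$ onto a domain lying between $(1+\varepsilon)^{-1/2}\mathbb B$ and $\mathbb B$. There is no conflict with \cite{KimKra02} or \cite{KimMa03}. The function $\rho$ is strongly convex and has a Lipschitz derivative, but it fails to be twice differentiable at every degenerate point.
\end{remark}

Three questions are left open by our construction.

\begin{problem}
Is every bounded convex homogeneous domain in a separable Hilbert space symmetric?
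\end{problem}

The two orbits in Theorem~\ref{thm:main}(a) resemble the two orbits of the isometry group on the unit sphere of $L^p[0,1]$, $p\ne2$. In this sense Problem 1 is a holomorphic counterpart of the Banach--Mazur rotation problem.

\begin{problem}
Which Banach spaces contain a bounded convex homogeneous domain? Does the space $X\times\C$ of case (L) contain one for every $1<p<2$ when $\kappa$ is uncountable?
\end{problem}

The realization (\ref{eq:D}) has a corner at the origin, which corresponds to the point at infinity of $\Omega$.

\begin{problem}
Is a bounded convex homogeneous domain with $C^1$ boundary in a Hilbert space necessarily biholomorphic to the ball?
\end{problem}

\end{document}
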